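\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\el}{\mathrm{L}}
\newcommand{\m}{\mathrm{M}}
\newcommand{\mbf}{\mathbf}
\newcommand{\ul}{\underline}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tophead}{\sigma&h_c(\sigma)&s(\sigma)&J\sigma&P(\sigma)-\sigma\\ \hline}

\begin{document}

\title[A sum formula for rational Cherednik algebras]{A sum formula and the irreducible representations of rational Cherednik algebras for exceptional Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

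\begin{abstract}
We give a short proof of Norton's description of the irreducible representations of the rational Cherednik algebra $H_{1/d}(W)$, $d>2$, for $W$ of type $H_4$, $F_4$ with equal parameters, $E_6$ and $E_7$. It rests on a Jantzen sum formula, valid for every finite Coxeter group, whose coefficients are scalar products of ordinary characters of $W$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group with reflection representation $\h$. Category $\oh_c(W)$ of the rational Cherednik algebra $H_c(W)$ has Verma modules $\m(\tau)$ and simple modules $\el(\tau)$, indexed by $\tau\in\Irr W$. One would like to know:
\begin{itemize}
\item the decomposition numbers $[\m(\tau):\el(\sigma)]$;
\item the character of each $\el(\tau)$ and the dimension of its support;
\item the list of finite-dimensional $\el(\tau)$, with their dimensions.
\end{itemize}
The first item determines the other two. The columns of the decomposition matrix for which $\el(\sigma)$ has full support come from the Hecke algebra, and are known for exceptional $W$. We call the other columns \emph{missing}. Finding them is the main result of Norton's paper \cite{N1}, which we reprove.

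\begin{theorem}[Norton]\label{main}
Let $W$ be of type $H_4$, $F_4$ with equal parameters, $E_6$ or $E_7$. Let $c=1/d$, where $d>2$ divides a fundamental degree of $W$.
\begin{enumerate}
\item A block of $\oh_c(W)$ of defect $0$ has no missing column. A block of defect $1$ has one, and it is zero off the diagonal.
\item The missing columns of all other blocks, and the dimensions of support of the corresponding simple modules, are those listed in Sections \ref{H4}--\ref{E7}. All their entries are $0$ or $1$.
\item The finite-dimensional irreducible representations, and their dimensions, are those listed in Section \ref{fd}.
\end{enumerate}
\end{theorem}

For $F_4$, the paper \cite{N1} contains (3), and the matrices are in its sequel \cite{N2}. The partial and conjectural statements of \cite{N1} about $d=2$ are not considered here.

The proof in \cite{N1} recovers entries near the diagonal from a duality for homomorphisms between Verma modules. The others are found one simple module at a time, by arguments that combine $\mathfrak{sl}_2$-theory, the Cohen--Macaulay property of modules of minimal support, and repeated induction and restriction. Results of Varagnolo--Vasserot and Oblomkov--Yun, obtained from affine Springer fibers, are also used. We replace nearly all of this by one identity. Let $h_c(\tau)$ be the lowest degree of $\m(\tau)$, and put $\psi^k(w)=\tr(w^k,\h)$. Then the Jantzen filtration of $\m(\tau)$ satisfies
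\begin{equation}\label{sum}
\sum_{i>0}[\m(\tau)^i]=\sum_{k>0}\ \sum_{h_c(\mu)=h_c(\tau)+k}\langle\psi^k\tau,\mu\rangle\,[\m(\mu)].
\end{equation}
The proof is a page of linear algebra. In the blocks of defect $2$, this formula alone gives every missing entry. In the four blocks of defect $3$ it leaves some entries equal to $1$ or $2$. Positivity of characters decides all but nine of these, and each of the nine has a short upper bound.

Since the theorem is a table, some arithmetic remains. We evaluate the scalar products in \eqref{sum} from the character table of $W$, and list all those that are needed. As in \cite{N1}, we take the Hecke algebra columns from \cite{GJ}, and we read supports and dimensions from the inverse of a unitriangular matrix. No lemma of \cite{N1} is used.

The complex behind \eqref{sum} and its homotopy formula are due, for $\tau$ trivial, to Dunkl and Opdam \cite[Section 2]{DO}. They showed that the determinant of the contravariant form is a product of linear factors. Our addition is to find the exponents, by taking the alternating product of determinants along the complex, as one does for Reidemeister torsion. We have not found \eqref{sum} in the literature. Its terms with $k=1$ reflect a lemma of Etingof and Stoica \cite{ES}, and in type $A$ the same role is played by the Jantzen--Schaper formula \cite{JM}. Jantzen filtrations \cite{J} have been applied to Cherednik algebras in, for instance, \cite{GN,SA}. Excluding a composition factor by the size of its support is an idea found in \cite{N1}. Bounding decomposition numbers by induced projectives is standard for finite groups of Lie type; see \cite{DM}. Finally, \cite{GGJL} and \cite{LS} together give another approach to the list of finite-dimensional modules, which does not produce decomposition matrices.

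Section \ref{fd} lists the finite-dimensional representations. Section \ref{prelim} proves the lemmas and gives the argument common to all blocks. The last four sections contain the tables and the nine upper bounds.

\section{The finite-dimensional irreducibles and their dimensions}\label{fd}

An entry $\tau:N$ means that $\dim\el(\tau)=N$ at $c=1/d$. As in \cite{N1}, the labels are those of Grove \cite{Gr} for $H_4$ and of Frame \cite{Fr} for $E_6$ and $E_7$. The labels for $F_4$ are explained in Section \ref{F4}.

{\small
\[
\begin{array}[t]{c|l}
d&H_4\\ \hline
30&\mbf{1}:1\\
20&\mbf{1}:6\\
15&\mbf{1}:20,\quad\mbf{5}:4\\
12&\mbf{1}:50\\
10&\mbf{1}:105,\quad\mbf{3}:15,\quad\mbf{5}:24,\quad\mbf{13}:9\\
6&\mbf{1}:800,\quad\mbf{3}:175,\quad\mbf{5}:175\\
5&\mbf{1}:1620,\quad\mbf{3}:384,\quad\mbf{11}:84,\quad\mbf{20}:60\\
4&\mbf{1}:3450,\quad\mbf{11}:300,\quad\mbf{13}:300\\
3&\mbf{1}:12800,\quad\mbf{3}:2500,\quad\mbf{5}:2500,\quad\mbf{18}:300
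\end{array}
\qquad
\begin{array}[t]{c|l}
d&F_4\\ \hline
12&1:1\\
8&1:6\\
6&1:20,\quad\rho_1:2,\quad\rho_2:2\\
4&1:96,\quad\h:15\\
3&1:256,\quad\h:64
\end{array}
\]
\[
\begin{array}[t]{c|l}
d&E_6\\ \hline
12&1_p:1\\
9&1_p:8\\
6&1_p:92,\quad 6_p:28\\
3&1_p:4152,\quad 6_p:1680,\quad 15_p:56
\end{array}
\qquad
\begin{array}[t]{c|l}
d&E_7\\ \hline
18&1_a:1\\
14&1_a:9\\
10&7_a':36\\
6&1_a:3894,\quad 7_a':1806,\quad 21_a:84,\quad 15_a':15
\end{array}
\]}

\section{Preliminaries}\label{prelim}

\subsection{Background and notation}

Let $n=\dim\h$ and let $S\subset W$ be the set of reflections. Choose dual orthonormal bases $y_i$ of $\h$ and $x_i$ of $\h^*$. For $s\in S$ let $\alpha_s$ be a root of squared length $2$, with coordinates $\alpha_{s,i}$. The algebra $H_c(W)$ of \cite{EG} is the quotient of $T(\h\oplus\h^*)\rtimes W$ by the relations
\[
[x_i,x_j]=[y_i,y_j]=0,\qquad [y_j,x_i]=\delta_{ij}-c\sum_{s\in S}\alpha_{s,i}\alpha_{s,j}\,s .
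\]
We identify representations of $W$ with their characters, which are all real. The Verma module is $\m(\tau)=\C[\h]\otimes\tau$, with the $y_i$ killing $1\otimes\tau$. Modules in $\oh_c(W)$ are graded by the generalized eigenvalues of $\sum_i x_iy_i+n/2-c\sum_{s\in S}s$. This element acts on $S^k\h^*\otimes\tau\subset\m(\tau)$ by $h_c(\tau)+k$, where
\[
h_c(\tau)=\frac n2-c\,\kappa(\tau),\qquad \kappa(\tau)=\sum_{s\in S}\frac{\tau(s)}{\tau(1)} .
\]

Write $d_{\tau\sigma}=[\m(\tau):\el(\sigma)]$. Then $d_{\tau\tau}=1$, and any other $d_{\tau\sigma}$ is zero unless $h_c(\sigma)-h_c(\tau)\in\mathbb Z_{>0}$. We record column $\sigma$ as the character
\[
P(\sigma)=\sum_\tau d_{\tau\sigma}\,\tau .
\]
By BGG reciprocity \cite{GGOR}, it lists the Verma factors of the projective cover of $\el(\sigma)$. A \emph{projective character} is a sum of characters $P(\sigma)$. If $(a_{\tau\mu})$ is the inverse of $(d_{\tau\sigma})$, the graded dimension of $\el(\tau)$ is
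\begin{equation}\label{char}
\chi_\tau(t)=(1-t)^{-n}\sum_\mu a_{\tau\mu}\,\mu(1)\,t^{h_c(\mu)} .
\end{equation}
The order of its pole at $t=1$ is $\dim\Supp\el(\tau)$. If there is no pole, then $\dim\el(\tau)=\chi_\tau(1)$.

We use three known results.

\smallskip
\emph{Hecke algebras.} The blocks of $\oh_{1/d}(W)$ are those of the Hecke algebra at a primitive $d$-th root of unity. The $P(\sigma)$ for which $\el(\sigma)$ has full support are exactly the columns of its decomposition matrix \cite{GGOR,CGG}. The blocks, defects and matrices are tabulated in \cite[Appendix F]{GP} and \cite[Chapter 7]{GJ}. We match labels as in \cite{N1}, tensoring those of \cite{GJ} by the sign character. Since $\sigma$ is the constituent of $P(\sigma)$ with largest $h_c$, these tables also say which columns are missing. A block of defect $0$ is a single character. A block of defect $1$ consists of characters $\tau_1,\dots,\tau_r$ with increasing $h_c$, and its Hecke algebra columns are the $\tau_{i-1}+\tau_i$ for $2\le i\le r$.

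\smallskip
\emph{Induction.} Parabolic induction acts on classes of Verma modules as ordinary induction of characters, and is biadjoint to the exact restriction functor \cite{BE,Sh}. So inducing a projective character from a parabolic subgroup gives a projective character.

\smallskip
\emph{Jantzen filtrations} (\cite[5.1]{J}, \cite[Section 3.1]{SA}). Let $K$ be a finite-dimensional space with a $\C[u]$-valued symmetric bilinear form of nonzero determinant. Let $K^i$ consist of the values $v(c)$ of those $v\in K[u]$ for which $(v,K)\subset(u-c)^i\C[u]$. The Smith normal form gives
\begin{equation}\label{smith}
\operatorname{ord}_{u=c}\det K=\sum_{i>0}\dim K^i .
\end{equation}
Now replace the parameter by an indeterminate $u$. The space $\C[\h]\otimes\tau$ carries the contravariant form, which is symmetric, graded, $W$-invariant and polynomial in $u$. It makes $x_i$ adjoint to $y_i$, and it is nondegenerate at $u=0$. Applying the construction in each degree gives $H_c(W)$-submodules $\m(\tau)^i$ of $\m(\tau)$. They vanish for large $i$, and $\m(\tau)/\m(\tau)^1=\el(\tau)$.

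\subsection{Lemmas}

We refer to the three lemmas as (Sum), (Supp) and (Proj). Put
\[
J_{\tau\mu}=\langle\psi^k\tau,\mu\rangle\quad\text{if }k=h_c(\mu)-h_c(\tau)\in\mathbb Z_{>0},
\]
and $J_{\tau\mu}=0$ otherwise.

\begin{lemma}[\textbf{Sum}]
For every finite Coxeter group $W$, every $c\in\C$ and every $\tau\in\Irr W$,
\[
\sum_{i>0}[\m(\tau)^i]=\sum_\mu J_{\tau\mu}[\m(\mu)] .
\]
\end{lemma}

\begin{proof}
Let $M=\m(\tau)$ and $N=\bigoplus_{i>0}M^i$. Write $M_j$ and $N_j$ for their parts of degree $h_c(\tau)+j$, and $[N]=\sum_\mu n_\mu[\m(\mu)]$. Multiplying the graded character of $N$ by $\det(1-tw)=\sum_p(-t)^p\Lambda^p\h$ gives
\[
\sum_\mu n_\mu\,\mu\,t^{h_c(\mu)-h_c(\tau)}=\sum_{j>0}\sum_p(-1)^p\,(N_j\otimes\Lambda^p\h)\,t^{j+p}.
\]
So $n_\mu=0$ unless $k=h_c(\mu)-h_c(\tau)$ is a positive integer. Fix such a $\mu$. With a subscript $[\mu]$ for the isotypic component,
\begin{equation}\label{nmu}
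\mu(1)\,n_\mu=\sum_p(-1)^p\dim(N_{k-p}\otimes\Lambda^p\h)_{[\mu]} .
\end{equation}

Give $K_p=(M_{k-p}\otimes\Lambda^p\h)_{[\mu]}$ the product of the contravariant form, with parameter $u$, and the standard form on $\Lambda^p\h$. The second form is constant and nondegenerate, and distinct isotypic components are orthogonal. Hence $\det K_p\neq0$ and $K_p^i=(M^i_{k-p}\otimes\Lambda^p\h)_{[\mu]}$. By \eqref{smith} and \eqref{nmu},
\begin{equation}\label{ord}
\mu(1)\,n_\mu=\operatorname{ord}_{u=c}\prod_p(\det K_p)^{(-1)^p}.
\end{equation}

To compute this product, let $e_i$ be exterior multiplication by the $i$-th basis vector of $\h$, and let $\iota_i$ be the adjoint contraction. The maps
\[
\partial=\sum_i x_i\otimes\iota_i:K_p\to K_{p-1},\qquad D=\sum_i y_i\otimes e_i:K_p[u]\to K_{p+1}[u]
\]
are adjoint. The first is the Koszul differential. It does not involve $u$, and it is exact because $k>0$. We have $\iota_ie_j+e_j\iota_i=\delta_{ij}$, and $\sum_{i,j}\alpha_{s,i}\alpha_{s,j}e_j\iota_i=1-s$ on $\Lambda^p\h$. Therefore, on $M_{k-p}\otimes\Lambda^p\h$,
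\begin{align*}
\partial D+D\partial&=\sum_ix_iy_i\otimes1+\sum_{i,j}[y_j,x_i]\otimes e_j\iota_i\\
&=\Big(k-p-u\kappa(\tau)+u\sum_{s\in S}s\otimes1\Big)+\Big(p-u\sum_{s\in S}s\otimes(1-s)\Big)\\
&=k-u\kappa(\tau)+u\sum_{s\in S}s\otimes s .
\end{align*}
On every $K_p$ this is the scalar $\lambda=k-u(\kappa(\tau)-\kappa(\mu))$, which has a simple zero at $u=c$.

Choose subspaces $B_p$, with bases, so that $K_p=\partial B_{p+1}\oplus B_p$ and $\partial$ is injective on $B_p$. Let $b_p=\dim B_p$, and let $g_p$ be the Gram determinant of $\partial B_p$. Since $B_0=B_{n+1}=0$, we have $g_0=g_{n+1}=1$. Over $\C(u)$, replace each basis vector $b$ of $B_p$ by
\[
\bar b=b-\lambda^{-1}\partial Db=\lambda^{-1}D\partial b .
\]
This is a unitriangular change of basis of $K_p$. As $\partial^2=0$, the vector $\bar b$ is orthogonal to $\partial B_{p+1}$, and
\[
(\bar b,\bar b')=\lambda^{-1}(\partial b,\partial\bar b')=\lambda^{-1}(\partial b,\partial b').
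\]
Thus $\det K_p=g_{p+1}\,g_p\,\lambda^{-b_p}$. The $g_p$ cancel in \eqref{ord}. Using $\dim K_p=b_p+b_{p+1}$, we get
\[
\mu(1)\,n_\mu=\sum_p(-1)^{p-1}b_p=\sum_p(-1)^{p-1}p\dim K_p .
\]
By Newton's identity $\sum_p(-1)^{p-1}p\,S^{k-p}\h\otimes\Lambda^p\h=\psi^k$, the last sum is $\mu(1)\langle\psi^k\tau,\mu\rangle$.
\end{proof}

In particular $J_{\tau\mu}=0$ unless $\tau$ and $\mu$ are in the same block. Define a linear operator on virtual characters by $J\mu=\sum_\tau J_{\tau\mu}\,\tau$.

\begin{corollary}\label{cor}
Let $\tau\neq\sigma$, and let $j$ be the coefficient of $\tau$ in $JP(\sigma)$. If $j=0$ then $d_{\tau\sigma}=0$. Otherwise $1\le d_{\tau\sigma}\le j$. The number $j$ depends only on the $d_{\mu\sigma}$ with $h_c(\mu)>h_c(\tau)$.
\end{corollary}

\begin{proof}
By (Sum), $j=\sum_\mu J_{\tau\mu}d_{\mu\sigma}=\sum_{i>0}[\m(\tau)^i:\el(\sigma)]$. The terms of the last sum are nonincreasing, and the first is $d_{\tau\sigma}$.
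\end{proof}

Let $(\tilde d_{\tau\sigma})$ be a candidate for the decomposition matrix of a block, unitriangular with respect to $h_c$. Define $\tilde\chi_\tau(t)$ from it by formula \eqref{char}, and let $s(\tau)$ be the order of the pole of $\tilde\chi_\tau$ at $t=1$. These numbers depend only on the candidate.

\begin{lemma}[\textbf{Supp}]
Suppose that every row $\mu$ of the candidate with $h_c(\mu)>h_c(\tau)$ is correct, and that $d_{\tau\sigma}\ge\tilde d_{\tau\sigma}$ for all $\sigma$. Then $d_{\tau\sigma}=\tilde d_{\tau\sigma}$ whenever $s(\sigma)>s(\tau)$.
\end{lemma}

\begin{proof}
We have $\tilde\chi_\sigma=\chi_\sigma$ when $h_c(\sigma)>h_c(\tau)$. Expanding the graded dimension of $\m(\tau)$ with both matrices gives
\[
\tilde\chi_\tau=\chi_\tau+\sum_{h_c(\sigma)>h_c(\tau)}(d_{\tau\sigma}-\tilde d_{\tau\sigma})\chi_\sigma .
\]
All terms on the right are nonnegative for $0<t<1$. So none has a pole of order greater than $s(\tau)$ at $t=1$.
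\end{proof}

The last lemma is needed only at $c=1/3$. Characters of $D_n$ are written as unordered pairs of partitions, and $(3;3)$ means the sum of the two characters of $D_6$ with that label.

\begin{lemma}[\textbf{Proj}]\leavevmode
\begin{enumerate}
\item Let $\Psi$ be a block component of a projective character, and let $\sigma$ be a constituent of $\Psi$ with largest $h_c$. Then $\Psi-P(\sigma)$ is projective. In particular $d_{\tau\sigma}\le\langle\Psi,\tau\rangle$ for all $\tau$.
\item At $c=1/3$ the following characters are projective:
\begin{align*}
A_5:&\quad(51)+(33);\\
D_5:&\quad(41;-),\quad(3;2),\quad(3;11);\\
D_6:&\quad(3;3),\quad(4;11),\quad(3;3)+(3;21),\quad(3;21)+(3;111).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from unitriangularity. For (2), let $\gamma$ be the sum of the contents of the boxes of a label. Then $\kappa=\gamma$ in type $A$ and $\kappa=2\gamma$ in type $D$, so $\gamma$ modulo $3$ is constant on blocks.

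In $A_5$, only $(6)$ and $(51)$ can precede $(33)$ in its block. We have $J(51)=(6)$ and $J(33)=(51)-(6)$, so $P(33)=(51)+(33)$ by Corollary \ref{cor}.

In $D_5$ we have $\gamma(3;11)=2$. The labels with larger $\gamma$ are $(5;-)$, $(4;1)$, $(41;-)$, $(3;2)$, with $\gamma=10,6,5,4$. The only two relevant coefficients of $J$ are $\langle\psi^4,(3;2)\rangle$ and $\langle\psi^2\cdot(41;-),(3;11)\rangle$, and both are zero. So $P(\sigma)=\sigma$ for the three listed characters.

In $D_6$, the central element $-1$ acts by $\omega=1$ or $-1$ according as the two partitions have even or odd size. A composition factor $\el(\sigma)$ of $\m(\tau)$ has $\sigma\subset S^k\h^*\otimes\tau$ with $k=h_c(\sigma)-h_c(\tau)=\frac23(\gamma(\tau)-\gamma(\sigma))$. This integer is even, so $\omega$ is also constant on blocks. The only label with $\omega=-1$ and $\gamma>6=\gamma(3;3)$ is $(5;1)$, with $\gamma=10$. Hence $(3;3)$ is projective. The other three characters are obtained by splitting
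\begin{align*}
\Ind_{D_5}^{D_6}(3;2)&=(4;2)+(31;2)+(3;3)+(3;21),\\
\Ind_{D_5}^{D_6}(3;11)&=(4;11)+(31;11)+(3;21)+(3;111)
\end{align*}
according to $\omega$ and $\gamma$ modulo $3$.
\end{proof}

\subsection{The tables and the proof of Theorem \ref{main}}\label{strategy}

Sections \ref{H4}--\ref{E7} give a table for each block of defect at least $2$. It has a line for every missing column, and for every character of the block with smaller $h_c$ than some missing column. Horizontal rules separate blocks. The entries are as follows.
\begin{itemize}
\item The last entry is the claimed column $P(\sigma)$, without its term $\sigma$. It is blank when $\el(\sigma)$ has full support. The claimed columns and the Hecke algebra columns together form our candidate matrix.
\item The number $s(\sigma)$ is the pole order computed from the candidate by \eqref{char}. This matrix inversion is the same arithmetic as in \cite{N1}, and we do not reprint the inverses.
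\item The entry $J\sigma$ is given for every $\sigma$ that occurs in a claimed column.
\end{itemize}
The coefficients of $J\sigma$ come from the ordinary character tables \cite{Fr,Gr,Ko}. Since $\langle\tau,\sigma\rangle=0$, they are
\begin{equation}\label{classes}
J_{\tau\sigma}=-\sum_{w}\frac{(n-\tr w^k)\,\tau(w)\,\sigma(w)}{|C_W(w)|},\qquad k=h_c(\sigma)-h_c(\tau),
\end{equation}
where $w$ runs over the conjugacy classes with $w^k\neq1$. Adding lines of a table, one finds for every claimed column that
\begin{equation}\label{check}
JP(\sigma)=P(\sigma)-\sigma+(\text{the sum of its underlined terms}).
\end{equation}
Section \ref{E63} has an example of \eqref{classes} and of \eqref{check}.

\begin{proof}[Proof of Theorem \ref{main}]
There is nothing to prove in defect $0$. In a block $\tau_1,\dots,\tau_r$ of defect $1$ the only missing column is that of $\tau_1$, and $P(\tau_1)=\tau_1$ by unitriangularity. This gives (1), and Rouquier's formula $[\el(\tau_1)]=\sum_i(-1)^{i-1}[\m(\tau_i)]$ \cite{R}. For each such block of our four groups, \eqref{char} then gives $\dim\Supp\el(\tau_1)=n+1-r$.

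In any other block, we show by descending induction on $h_c(\tau)$ that row $\tau$ of the candidate is correct. Only the missing columns $\sigma\ne\tau$ are in question. By the induction hypothesis, the number $j$ of Corollary \ref{cor} may be computed from the claimed $P(\sigma)$, so it is given by \eqref{check}. Thus:
\begin{itemize}
\item if $\tau$ is not a term of the claimed column, then $j=0$ and $d_{\tau\sigma}=0$;
\item if $\tau$ is a term that is not underlined, then $j=1$ and $d_{\tau\sigma}=1$;
\item if $\tau$ is an underlined term, then $j=2$ and $d_{\tau\sigma}\ge1$.
\end{itemize}
So (Supp) applies, and gives $d_{\tau\sigma}=1$ for the underlined terms with $s(\tau)<s(\sigma)$. The tables contain nine underlined terms with $s(\tau)\ge s(\sigma)$. For these, the bound $d_{\tau\sigma}\le1$ is proved in Sections \ref{E63}, \ref{E76} and \ref{E73}. This completes the induction.

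The candidate is therefore the decomposition matrix, and $s(\sigma)=\dim\Supp\el(\sigma)$. This is (2). Part (3) follows by evaluating \eqref{char} at $t=1$ whenever it has no pole there.
\end{proof}

\section{Simple representations of $H_c(H_4)$}\label{H4}

Blocks of defect greater than $1$ occur for $d=10,6,5,4,3$. No term is underlined.

{\small
\[
\begin{array}{c|c|c|c|l|l}
d&\tophead
10&\mbf{1}&-4&0&0&0\\
&\mbf{5}&-1&0&0&0\\
&\mbf{13}&0&0&0&0\\
&\mbf{31}&1&1&\mbf{1}+\mbf{5}+\mbf{13}&\mbf{1}+\mbf{5}+\mbf{13}\\ \hline
6&\mbf{1}&-8&0&0&0\\
&\mbf{3},\ \mbf{5}&-3&0&0&0\\
&\mbf{27}&0&1&\mbf{1}+\mbf{3}+\mbf{5}&\mbf{1}+\mbf{3}+\mbf{5}\\ \hline
5&\mbf{1}&-10&0&0&0\\
&\mbf{11}&-2&0&0&0\\
&\mbf{18}&-1&2&\mbf{1}+\mbf{11}&\mbf{1}+\mbf{11}\\
&\mbf{8}&2&2&-\mbf{1}-\mbf{11}+\mbf{18}&\mbf{18}\\ \hline
5&\mbf{3}&-4&0&0&0\\
&\mbf{20}&-1&0&0&0\\
&\mbf{31}&0&2&\mbf{3}+\mbf{20}&\mbf{3}+\mbf{20}\\
&\mbf{17}&2&2&-\mbf{3}-\mbf{20}+\mbf{31}&\mbf{31}\\ \hline
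4&\mbf{1}&-13&0&0&0\\
&\mbf{11},\ \mbf{13}&-3&0&\mbf{1}&\mbf{1}\\
&\mbf{27}&-1&4&\mbf{11}+\mbf{13}&\\
&\mbf{10}&2&1&\mbf{1}-\mbf{11}-\mbf{13}+\mbf{27}&\mbf{1}+\mbf{27}\\ \hline
3&\mbf{1}&-18&0&0&0\\
&\mbf{18}&-3&0&0&0\\
&\mbf{27}&-2&2&\mbf{1}+\mbf{18}&\mbf{1}+\mbf{18}\\
&\mbf{9}&2&2&-\mbf{1}-\mbf{18}+\mbf{27}&\mbf{27}\\ \hline
3&\mbf{3},\ \mbf{5}&-8&0&0&0\\
&\mbf{20}&-3&2&\mbf{3}+\mbf{5}&\mbf{3}+\mbf{5}\\
&\mbf{10}&2&2&-\mbf{3}-\mbf{5}+\mbf{20}&\mbf{20}
\end{array}
\]}

The scalar products can be checked inside the binary icosahedral group $\Gamma$, because the rotation subgroup of $W$ is a central product of two copies of $\Gamma$. The irreducible characters of $\Gamma$ are the symmetric powers $1,2,\dots,6$ of the natural character $2$, the Galois conjugates $\tilde2$ and $\tilde3$, and $\tilde4=2\cdot\tilde2$. Let $[X]$ be the extension of $X\boxtimes X$ to $W$ in which a reflection exchanges the factors. Let $\{Y,Z\}$ be the character induced from $Y\boxtimes Z$. Then
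\begin{gather*}
\mbf{1},\mbf{3},\mbf{5},\mbf{11},\mbf{13},\mbf{18},\mbf{20},\mbf{27},\mbf{31}\ =\ [1],[2],[\tilde2],[3],[\tilde3],[4],[\tilde4],[5],[6],\\
\mbf{8},\mbf{9},\mbf{10},\mbf{17}\ =\ \{1,\tilde3\},\{1,\tilde4\},\{2,\tilde2\},\{\tilde2,4\}.
\end{gather*}
Put $m_{XY}=\langle p_kX,Y\rangle_\Gamma$, where $p_k(g)$ is the trace of $g^k$ on $\C^2$. Then
\[
\langle\psi^k[X],[Y]\rangle=\tfrac12m_{XY}(m_{XY}+1)\quad(X\neq Y),\qquad\langle\psi^k[X],\{Y,Z\}\rangle=m_{XY}m_{XZ}.
\]

\section{Simple representations of $H_c(F_4)$}\label{F4}

The group $W$ maps onto $S_3\times S_3$, with one factor for each root length. For $i=1,2$, let $\rho_i$ and $\varepsilon_i$ be the two-dimensional character and the sign character of the $i$-th factor. Let $\theta=S^2\h-1$, of degree $9$. In \cite[Section 2]{N1}, the characters $1,\rho_1,\rho_2,\h$ are called $1_1,2_1,2_3,4_1$. Blocks of defect greater than $1$ occur for $d=6,4,3$. No term is underlined.

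{\small
\[
\begin{array}{c|c|c|c|l|l}
d&\tophead
6&1&-2&0&0&0\\
&\rho_i&0&0&0&0\\
&\h\rho_i&1&1&1+\rho_i&1+\rho_i\\ \hline
4&1&-4&0&0&0\\
&\h&-1&0&0&0\\
&\theta&0&2&1+\h&1+\h\\
&\rho_1\rho_2&2&2&-1-\h+\theta&\theta\\ \hline
3&1&-6&0&0&0\\
&\rho_i&-2&2&1&1\\
&\varepsilon_i&2&2&-1+\rho_i&\rho_i\\ \hline
3&\h&-2&0&0&0\\
&\h\rho_i&0&2&\h&\h\\
&\h\varepsilon_i&2&2&-\h+\h\rho_i&\h\rho_i
\end{array}
\]}

\section{Simple representations of $H_c(E_6)$}\label{E6}

The blocks of defect greater than $1$ are the principal blocks for $d=6,4,3$.

\subsection{$c=\frac16$ and $c=\frac14$}

No term is underlined.

{\small
\[
\begin{array}{c|c|c|c|l|l}
d&\tophead
6&1_p&-3&0&0&0\\
&6_p&-1&0&0&0\\
&20_p&0&2&1_p+6_p&1_p+6_p\\
&30_p&1&6&&\\
&15_q&1&1&1_p&1_p\\
&24_p&2&2&-1_p-6_p+20_p&20_p\\ \hline
4&1_p&-6&2&0&0\\
&6_p&-3&2&0&0\\
&15_q&0&3&1_p+6_p&1_p+6_p\\
&15_p&0&2&0&0\\
&81_p&2&3&6_p+15_p&6_p+15_p
\end{array}
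\]}

\subsection{$c=\frac13$}\label{E63}

This block has defect $3$.

{\small
\[
\begin{array}{c|c|c|l|l}
\tophead
1_p&-9&0&0&0\\
6_p&-5&0&1_p&1_p\\
20_p&-3&4&1_p+6_p&\ul{1_p}+6_p\\
30_p&-1&2&-1_p+6_p&6_p\\
15_q&-1&2&-6_p+20_p&1_p+20_p\\
15_p&-1&0&-1_p+6_p&6_p\\
64_p&0&4&-6_p+20_p+30_p+15_p&\ul{6_p}+20_p+30_p+15_p\\
24_p&1&4&-1_p+20_p-30_p-15_p+64_p&\ul{20_p}+64_p\\
60_p&1&4&30_p+15_q-15_p+64_p&\ul{20_p}+\ul{30_p}+15_q+64_p\\
80_s&3&6&&\\
60_s&3&6&6_p-30_p+15_q+15_p+24_p+60_p&\\
20_s&3&4&1_p-20_p-30_p+15_p+64_p&\ul{15_p}+64_p\\
10_s&3&2&-1_p+20_p-15_q+15_p-64_p+60_p&\ul{6_p}+20_p+30_p+60_p\\
24_p'&5&2&-6_p+64_p-24_p-60_p+60_s&\ul{20_p}+15_q+\ul{15_p}+64_p+60_s
\end{array}
\]}

As an example of \eqref{classes}, take the coefficient of $1_p$ in $J20_s$. Here $k=12$, so only elements of order $5$, $8$, $9$ or $10$ contribute. The character $20_s$ vanishes on all of them except the class of order $9$. There it equals $-1$, and $6-\tr w^{12}=9=|C_W(w)|$. So the coefficient is $1$. As an example of \eqref{check}, adding three lines gives $J(20_p+64_p+24_p)=2\cdot20_p+64_p$.

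Three entries need an upper bound. They lie in row $20_p$ and columns $24_p$, $60_p$, $24_p'$. We induce projective characters from (Proj) to $E_6$ (see \cite{A} for induction tables) and keep the component in this block:
\begin{align*}
(41;-)&\ \longmapsto\ 20_p+64_p+24_p,\\
(3;2)&\ \longmapsto\ 20_p+30_p+15_q+64_p+60_p,\\
(51)+(33)&\ \longmapsto\ 6_p+2\cdot20_p+2\cdot30_p+15_q+15_p+2\cdot64_p+2\cdot60_p+80_s+60_s+10_s+24_p'.
\end{align*}
By (Proj), the first two lines give $d_{20_p,24_p}\le1$ and $d_{20_p,60_p}\le1$. From the third we may subtract $P(24_p')$. By the induction hypothesis of Section \ref{strategy}, this does not remove $10_s$, so we may also subtract $P(10_s)$. Hence $d_{20_p,24_p'}+d_{20_p,10_s}\le2$. The term $20_p$ of $P(10_s)$ is not underlined, so $d_{20_p,10_s}=1$ and $d_{20_p,24_p'}\le1$.

\section{Simple representations of $H_c(E_7)$}\label{E7}

Blocks of defect greater than $1$ occur for $d=6,4,3$. Here $W=\mathrm{Sp}_6(2)\times\{\pm1\}$. The product $\langle\psi^k\tau,\sigma\rangle$ is zero unless $-1$ acts on $\tau\otimes\sigma$ by $(-1)^k$, and in that case it may be computed in $\mathrm{Sp}_6(2)$.

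\subsection{$c=\frac16$}\label{E76}

Only the principal block has defect greater than $1$.

{\footnotesize
\[
\begin{array}{c|c|c|l|l}
\tophead
1_a&-7&0&0&0\\
7_a'&-4&0&0&0\\
21_b'&-2&1&1_a+7_a'&1_a+7_a'\\
35_b&-1&1&1_a+7_a'&1_a+7_a'\\
21_a&-1&0&0&0\\
105_a'&0&1&7_a'+21_a&7_a'+21_a\\
15_a'&0&0&1_a&1_a\\
210_a&1&3&-1_a+21_b'+21_a+105_a'&\ul{7_a'}+21_b'+\ul{21_a}+105_a'\\
168_a&1&3&-7_a'+21_b'+35_b-21_a+105_a'&\ul{1_a}+\ul{7_a'}+21_b'+35_b+105_a'\\
105_b&1&2&-1_a+21_b'+35_b+15_a'&\ul{1_a}+\ul{7_a'}+21_b'+35_b+15_a'\\
315_a'&2&7&7_a'-21_b'-21_a-15_a'+210_a+168_a+105_b&\\
280_a'&2&7&&\\
70_a'&2&2&1_a-7_a'+35_b&\ul{1_a}+35_b\\
105_c&3&2&35_b-105_a'+15_a'+210_a-168_a-105_b+315_a'&\ul{7_a'}+35_b+\ul{210_a}+315_a'\\
420_a&3&7&-35_b-21_a+15_a'+168_a-105_b+315_a'+280_a'&\\
210_b&3&7&&\\
84_a&3&3&-1_a-21_b'+35_b+21_a-105_a'+168_a&\ul{35_b}+168_a\\
105_c'&4&3&-7_a'-15_a'+210_a+105_b-315_a'-280_a'+420_a&\ul{21_b'}+\ul{105_a'}+210_a+168_a+420_a
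\end{array}
\]}

One entry needs an upper bound, namely $d_{210_a,105_c}$. It is at most the multiplicity of $105_c$ in the graded piece $S^2\h^*\otimes210_a$ of $\m(210_a)$. This multiplicity is
\[
\tfrac12\big(\langle\h\otimes210_a,\h\otimes105_c\rangle+\langle\psi^2\cdot210_a,105_c\rangle\big)=\tfrac12(1+1)=1 .
\]

\subsection{$c=\frac14$}

There are four blocks of defect $2$. No term is underlined.

{\small
\[
\begin{array}{c|c|c|l|l}
\tophead
7_a'&-7.75&3&0&0\\
105_a'&-1.75&3&0&0\\
15_a'&-1.75&4&7_a'&7_a'\\
189_c'&0.25&4&105_a'&105_a'\\
280_b&1.25&4&7_a'+105_a'&7_a'+105_a'\\ \hline
27_a&-5.25&3&0&0\\
35_b&-3.25&4&27_a&27_a\\
21_a&-3.25&3&0&0\\
216_a'&1.75&4&27_a+21_a&27_a+21_a\\
105_c&2.75&4&21_a&21_a\\ \hline
1_a&-12.25&3&0&0\\
56_a'&-3.25&3&0&0\\
210_a&-0.25&4&56_a'&56_a'\\
105_b&-0.25&4&1_a+56_a'&1_a+56_a'\\
189_a&1.75&3&-56_a'+210_a&210_a\\ \hline
21_b'&-4.75&3&0&0\\
120_a&-1.75&3&0&0\\
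189_b'&-0.75&4&21_b'+120_a&21_b'+120_a\\
315_a'&1.25&7&-21_b'+120_a+189_b'&\\
70_a'&1.25&7&&\\
35_a'&1.25&3&0&0\\
336_a&4.25&4&21_b'-189_b'+315_a'+35_a'&120_a+315_a'+35_a'
\end{array}
\]}

\subsection{$c=\frac13$}\label{E73}

The blocks of defect greater than $1$ are those of $1_a$ and of $7_a'$.

{\footnotesize
\[
\begin{array}{c|c|c|l|l}
\tophead
1_a&-17.5&1&0&0\\
35_b&-5.5&3&1_a&1_a\\
21_a&-5.5&1&0&0\\
120_a&-3.5&1&1_a+21_a&1_a+21_a\\
210_a&-1.5&5&-1_a+21_a+120_a&\ul{21_a}+120_a\\
168_a&-1.5&5&35_b-21_a+120_a&\ul{1_a}+35_b+120_a\\
105_b&-1.5&3&-1_a-21_a+120_a&120_a\\
280_b&0.5&5&35_b-120_a+210_a+168_a+105_b&\ul{35_b}+\ul{120_a}+210_a+168_a+105_b\\
105_c&2.5&3&-21_a+210_a-168_a-105_b+280_b&35_b+\ul{210_a}+280_b\\
420_a&2.5&5&-35_b-21_a+210_a+168_a&\ul{120_a}+210_a+168_a\\
210_b&2.5&3&-35_b+21_a+168_a+105_b&\ul{120_a}+168_a+105_b\\
84_a&2.5&7&&\\
512_a'&3.5&7&&\\
336_a&4.5&7&21_a-120_a+105_c+420_a-210_b+512_a'&\\
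35_a&6.5&5&1_a-35_b-105_b+280_b-105_c+210_b-512_a'+336_a&\ul{210_a}+\ul{168_a}+280_b+420_a+336_a
\end{array}
\]
\[
\begin{array}{c|c|c|l|l}
\tophead
7_a'&-11.5&1&0&0\\
21_b'&-7.5&1&7_a'&7_a'\\
56_a'&-5.5&3&7_a'&7_a'\\
105_a'&-3.5&5&21_b'+56_a'&\ul{7_a'}+21_b'+56_a'\\
15_a'&-3.5&3&-7_a'+21_b'&21_b'\\
280_a'&0.5&5&-7_a'-21_b'+56_a'+105_a'&\ul{56_a'}+105_a'\\
70_a'&0.5&3&-7_a'+56_a'&56_a'\\
35_a'&0.5&1&7_a'-21_b'-56_a'+105_a'&7_a'+105_a'\\
336_a'&2.5&5&21_b'-56_a'+280_a'+35_a'&\ul{105_a'}+280_a'+35_a'\\
512_a&3.5&5&7_a'+15_a'+280_a'+70_a'-35_a'+336_a'&\ul{21_b'}+\ul{56_a'}+105_a'+15_a'+\ul{280_a'}+70_a'+336_a'\\
105_c'&4.5&5&-7_a'+105_a'-280_a'-35_a'+336_a'&\ul{21_b'}+105_a'+336_a'\\
84_a'&4.5&3&-56_a'+105_a'+15_a'&\ul{21_b'}+105_a'+15_a'
\end{array}
\]}

Five entries need an upper bound:
\[
d_{210_a,105_c},\qquad d_{210_a,35_a},\qquad d_{168_a,35_a},\qquad d_{105_a',336_a'},\qquad d_{280_a',512_a}.
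\]
Induce the four projective characters of $D_6$ in (Proj) to $E_7$. In the first two lines below we keep the component in the block of $1_a$, and in the last two the component in the block of $7_a'$:
\begin{align*}
(3;3)&\ \longmapsto\ 35_b+120_a+210_a+105_b+280_b+105_c,\\
(3;21)+(3;111)&\ \longmapsto\ 210_a+168_a+280_b+2\cdot420_a+512_a'+2\cdot336_a+280_a+35_a,\\
(4;11)&\ \longmapsto\ 105_a'+280_a'+35_a'+336_a',\\
(3;3)+(3;21)&\ \longmapsto\ 21_b'+56_a'+105_a'+15_a'+280_a'+70_a'+336_a'+512_a.
\end{align*}
In each line the last term has largest $h_c$. By (Proj), all five entries are at most $1$. These are the last of the nine bounds used in the proof of Theorem \ref{main}.

\begin{thebibliography}{GGOR}

\bibitem[A]{A} D. Alvis, \emph{Induce/restrict matrices for exceptional Weyl groups}, arXiv:math/0506377.

\bibitem[BE]{BE} R. Bezrukavnikov and P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009).

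\bibitem[CGG]{CGG} M. Chlouveraki, I. Gordon and S. Griffeth, \emph{Cell modules and canonical basic sets for Hecke algebras from Cherednik algebras}, Contemp. Math. 562 (2012).

\bibitem[DM]{DM} O. Dudas and G. Malle, \emph{Decomposition matrices for exceptional groups at $d=4$}, J. Pure Appl. Algebra 220 (2016).

\bibitem[DO]{DO} C. F. Dunkl and E. M. Opdam, \emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. 86 (2003); arXiv:math/0108185.

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002).

\bibitem[ES]{ES} P. Etingof and E. Stoica, \emph{Unitary representations of rational Cherednik algebras}, with an appendix by S. Griffeth, Represent. Theory 13 (2009).

\bibitem[Fr]{Fr} J. S. Frame, \emph{The classes and representations of the groups of 27 lines and 28 bitangents}, Ann. Mat. Pura Appl. 32 (1951).

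\bibitem[GJ]{GJ} M. Geck and N. Jacon, \emph{Representations of Hecke algebras at roots of unity}, Springer, 2011.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \emph{On the category $\oh$ for rational Cherednik algebras}, Invent. Math. 154 (2003).

\bibitem[GGJL]{GGJL} S. Griffeth, A. Gusenbauer, D. Juteau and M. Lanini, \emph{Parabolic degeneration of rational Cherednik algebras}, arXiv:1502.08025.

\bibitem[GN]{GN} S. Griffeth and E. Norton, \emph{Character formulas and Bernstein--Gelfand--Gelfand resolutions for Cherednik algebra modules}, arXiv:1511.00748.

\bibitem[Gr]{Gr} L. C. Grove, \emph{The characters of the hecatonicosahedroidal group}, J. Reine Angew. Math. 265 (1974).

\bibitem[JM]{JM} G. James and A. Mathas, \emph{A $q$-analogue of the Jantzen--Schaper theorem}, Proc. London Math. Soc. 74 (1997).

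\bibitem[J]{J} J. C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

\bibitem[Ko]{Ko} T. Kondo, \emph{The characters of the Weyl group of type $F_4$}, J. Fac. Sci. Univ. Tokyo 11 (1965).

\bibitem[LS]{LS} I. Losev and S. Shelley-Abrahamson, \emph{On refined filtration by supports for rational Cherednik categories $\oh$}, arXiv:1612.08211.

\bibitem[N1]{N1} E. Norton, \emph{Irreducible representations of rational Cherednik algebras for exceptional Coxeter groups, Part I}, arXiv:1411.7990.

\bibitem[N2]{N2} E. Norton, \emph{Irreducible representations of rational Cherednik algebras for exceptional Coxeter groups, Part II: some decomposition matrices of $H_c(E_8)$ and $H_c(F_4)$}, arXiv:1612.08080.

\bibitem[R]{R} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Moscow Math. J. 8 (2008).

\bibitem[Sh]{Sh} P. Shan, \emph{Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

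\bibitem[SA]{SA} S. Shelley-Abrahamson, \emph{The Dunkl weight function for rational Cherednik algebras}, arXiv:1803.00440.

\end{thebibliography}

\end{document}
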